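\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{frontmatter}

\title{Landau's law as a sharp lower bound for weak solutions \\ of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\small
Landau predicted that a localized disturbance of a gas at rest becomes an $N$-wave, whose front leads the sound cone by a distance of order $\sqrt{\log t}$ in three dimensions and $t^{1/4}$ in two. We prove that this distance is a lower bound for every finite-energy weak solution whose datum is compressive on some half-space. No symmetry, smallness, boundedness or entropy condition is required. The bound has the constant of the formal theory, and a front that attains it forces the compressive half of the $N$-wave to form behind it. We also show that the energy cannot decay faster than Landau's rate, and neither can the amplitude of a bounded entropy solution. In three dimensions, weak solutions obeying the global energy inequality show that the constant is optimal and that the corresponding upper bound is false. The proof combines moving superpositions of plane waves with Young's inequality for the Orlicz function generated by the pressure.
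\end{abstract}

\begin{keyword}\small
Compressible Euler equations \sep weak solutions \sep Landau's law \sep $N$-waves \sep Orlicz spaces
\MSC[2020] 35Q31 \sep 35L65 \sep 35L67 \sep 35B40
\end{keyword}
\end{frontmatter}

\section{Introduction}

We study the isentropic Euler system
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot m=0,\\
&m_t+\nabla\cdot\frac{m\otimes m}{\rho}+\nabla\frac{\rho^\gamma}{\gamma}=0,
\end{aligned}\right.
\qquad (t,x)\in(0,\infty)\times\R^n,
\end{equation}
with $n\in\{2,3\}$ and $\gamma>1$. Here $\rho\ge0$ is the density and $m=\rho u$ is the momentum. The rest state $(1,0)$ has sound speed one. Writing $\eta=\rho-1$, the energy relative to this state is
\[
E(t)=\int_{\R^n}e\,dx,\qquad e=\frac{|m|^2}{2\rho}+\frac{R(\eta)}{\gamma-1},\qquad
R(\eta)=\frac{(1+\eta)^\gamma-1}{\gamma}-\eta .
\]
On the vacuum set we require $m=0$, and we put $u=0$.

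Throughout, a \emph{weak solution} is a distributional solution of \eqref{euler}, weakly continuous from $[0,\infty)$ into $L^1_{\rm loc}$, such that
\[
E_*:=\sup_{t\ge0}E(t)<\infty,\qquad \supp(\eta,m)(0)\subset\{|x|\le r_0\}
\]
for some $r_0>0$. Our object is the \emph{lead} of the disturbance over the sound cone. For a set of directions $\cO\subset\Sp^{n-1}$, it is
\[
D(t,\cO)=\sup\{x\cdot\omega:\ \omega\in\cO,\ x\in\supp(\eta,m)(t)\}-t .
\]

\subsection{Classical solutions}

A $C^1$ solution satisfies $D\le r_0$. Sideris \cite{Si85} showed that, for compressive data in three dimensions, this is incompatible with global existence. Rammaha \cite{Ra} treated the plane. Jin and Zhou \cite{JZ} obtained sharp lifespan bounds for $\gamma=2$ with the test function of Yordanov and Zhang \cite{YZ}. Lai and Schiavone \cite{LS} reached every $\gamma>1$, also with damping, by treating $R$ as an Orlicz function. For small irrotational data in $\R^3$ the singularity is a shock \cite{CM}, and Klainerman, Wang, Yang and Yu \cite{KWYY} have recently proved that blow-up then needs no sign condition.

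\subsection{Weak solutions}

The behavior long after the blow-up was predicted by Landau \cite{La} and refined by Whitham \cite{Wh}. Set
\[
\nu=\frac{n-1}{2},\qquad
\tau=\tau(t)=\begin{cases}\log t&\text{if }n=3,\\ 2\sqrt t&\text{if }n=2,\end{cases}
\]
so that $\tau'=t^{-\nu}$. Formally $\eta\approx m\cdot x/|x|\approx |x|^{-\nu}V(\tau,s,x/|x|)$, where $s=|x|-t$ and $V_\tau+\frac{\gamma+1}{2}VV_s=0$. Entropy solutions of this Burgers equation converge to $N$-waves \cite{Ho,Lax}. If $I$ denotes the area of the compressive lobe, one arrives at \emph{Landau's law}:
\begin{equation}\label{landau}
D\sim\sqrt{(\gamma+1)I\tau},\qquad \|\eta\|_{L^\infty}\approx t^{-\nu}\tau^{-1/2},\qquad E\approx\tau^{-1/2}.
\end{equation}

In one dimension the analogous statement is a theorem for small $BV$ solutions \cite{Liu}. In three dimensions, Ginsberg and Rodnianski \cite{GR} proved Landau's law for potential flow, with the irrotational jump conditions, when the datum is posed at a large time and is already close to an $N$-wave with two shocks. They describe the question for general solutions as out of reach, particularly without spherical symmetry.

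Indeed, weak solutions of \eqref{euler} need not be unique, even for smooth data and under an entropy condition \cite{CKMS}, and they have no known structure. Global ones exist, for instance, for large spherically symmetric data \cite{CW}. The closest general result is due to Sideris \cite{Si26}. He proves that a bounded weak solution in $\R^3$, with a positivity condition on the datum, must leave the sound cone before an explicit time. For entropy solutions he also shows that this happens through a jump. How far ahead the front must then run is left open.

\section{Aims and results}

We determine which part of \eqref{landau} holds for arbitrary weak solutions. The lower bounds hold, and the upper bound on the front does not.

Two ideas come from \cite{LS} and its predecessors \cite{Si85,JZ}. First, if \eqref{euler} is tested with a superposition of plane sound waves, only the nonlinear flux survives, and it has a sign. Second, this flux is controlled for every $\gamma$ through $R$ and its complementary function. In those works the test function travels at the speed of sound, and the outcome is an ordinary differential inequality. We let it travel slightly faster, and we compute the cost of doing so exactly by Young's inequality. The outcome is one half of the Hopf--Lax formula for the Burgers equation, valid for every weak solution. The square that we complete is akin to the one used to prove uniqueness of rarefaction waves by relative entropy \cite{FK}.

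Call \emph{weight} a smooth function $g\ge0$ on $\Sp^{n-1}$ with $\int g=1$. Fix an even $k\in C_c^\infty(-1,1)$ with $k\ge0$ and $\int k=1$. Put
\[
X=c_n\,k*z_+^{1-\nu},\qquad c_2=\frac{\sqrt2}{\pi},\qquad c_3=\frac1{2\pi},
\]
where $z_+^0$ is the Heaviside function. The \emph{impulse} is
\begin{equation}\label{Phi}
\Phi(t,s)=\frac12\int_{\R^n}\int_{\Sp^{n-1}}g(\omega)\,(\eta+m\cdot\omega)(t,x)\,X'(x\cdot\omega-t-s)\,d\omega\,dx .
\end{equation}
If the support is unbounded, the integral in $x$ is an improper one, which converges by Lemma~\ref{lem:ext}. For the formal solution above, $\Phi$ is the $g$-average of $\int_s^\infty V$, smoothed in $s$. We write $r=|x|$ and $\theta=x/r$.

\begin{theorem}\label{thm1}
Let $(\rho,m)$ be a weak solution and let $g$ be a weight.
\begin{enumerate}
\item[(i)] The limit $I(g)=\lim_{t\to\infty}\Phi(t,s)$ exists in $[0,\infty]$ and depends neither on $s$ nor on $k$.
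\item[(ii)] For every $y\in\R$,
\begin{equation}\label{barrier}
\liminf_{t\to\infty}\Phi(t,y\sqrt\tau)\ge I(g)-\frac{y^2}{\gamma+1}.
\end{equation}
In particular, if $I(g)>0$, then
\begin{equation}\label{front}
\liminf_{t\to\infty}\frac{D(t,\supp g)}{\sqrt\tau}\ge\sqrt{(\gamma+1)I(g)} .
\end{equation}
\item[(iii)] Suppose that $y_*=\limsup_{t\to\infty}D(t,\supp g)/\sqrt\tau$ is positive and finite. Set
\[
\delta=\frac{y_*^2}{\gamma+1}-I(g)\ge0,\qquad N(t,x)=\frac{2}{\gamma+1}\,\frac{r-t}{t^\nu\tau},
\]
and $\Omega_\lambda=\{\lambda<\tau(t)<2\lambda,\ 1<r-t<y_*\sqrt{\tau(t)}\}$. Then
\begin{equation}\label{profile}
\limsup_{\lambda\to\infty}\frac1\lambda\iint_{\Omega_\lambda}\big(|\eta-N|+|m\cdot\theta-N|\big)\frac{g(\theta)}{r^\nu t^\nu}\,dx\,dt\le C_\gamma\,y_*\sqrt\delta ,
\end{equation}
where $C_\gamma$ depends only on $\gamma$.
\end{enumerate}
\end{theorem}

The next theorem reads the lead off the datum. Define
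\[
H(s,\omega)=\int_{x\cdot\omega>s}(\eta+m\cdot\omega)(0,x)\,dx .
\]
For $\rho_0,m_0\in C_c^\infty$, let $\mathcal R(s,\omega)$ be the integral of $\rho_0+m_0\cdot\omega$ over the hyperplane $x\cdot\omega=s$. The potential of the linear radiation field is
\[
\Phi_0(s,\omega)=\frac{\mathcal R(s,\omega)}{4\pi}\quad(n=3),\qquad
\Phi_0(s,\omega)=\frac1{2\sqrt2\,\pi}\int_s^\infty\frac{\mathcal R(s',\omega)}{\sqrt{s'-s}}\,ds'\quad(n=2).
\]

\begin{theorem}\label{thm2}
Let $\cO\subset\Sp^{n-1}$ be open.
\begin{enumerate}
\item[(i)] Let $(\rho,m)$ be a weak solution that satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $H(s_0,\omega_0)>0$ for some $s_0\in\R$ and $\omega_0\in\cO$;
\item[(b)] $\cO=\Sp^{n-1}$, $\int\eta(0,x)\,dx\ge0$, and $(\eta,m)(t)\neq0$ for some $t\ge r_0+2$.
\end{enumerate}
Then $\liminf_{t\to\infty}D(t,\cO)/\sqrt\tau>0$.
\item[(ii)] Let $\rho_0,m_0\in C_c^\infty$ and $0<a<\sup_{\R\times\cO}\Phi_0$. There is $\e_0>0$ such that, for $0<\e\le\e_0$, every weak solution with datum $(1+\e\rho_0,\e m_0)$ and with $E(t)\le E(0)$ satisfies
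\[
\liminf_{t\to\infty}\frac{D(t,\cO)}{\sqrt\tau}\ge\sqrt{(\gamma+1)\,\e a}.
\]
\end{enumerate}
\end{theorem}

We call a weak solution a \emph{bounded entropy solution} if $\rho,u\in L^\infty$ and $e_t+\nabla\cdot\big((e+\eta+R(\eta))u\big)\le0$ in distributions, with the initial value included.

\begin{theorem}\label{thm3}
Under either condition of Theorem~\ref{thm2}(i),
\[
\limsup_{t\to\infty}\sqrt\tau\,E(t)>0 .
\]
If in addition $(\rho,m)$ is a bounded entropy solution, then
\[
\limsup_{t\to\infty}t^\nu\sqrt\tau\,\|(\eta,u)(t)\|_{L^\infty}>0 .
\]
\end{theorem}

\begin{theorem}\label{thm4}
Let $n=3$, $\frac12\le\kappa<1$ and $0<\delta<1$. There is a bounded weak solution that satisfies $E(t)\le E(0)$ and condition (a), and has the following properties. For every weight $g$ and every nonempty $\cO$,
\[
1-\delta\le(\gamma+1)I(g)\le1,\qquad \lim_{t\to\infty}\frac{D(t,\cO)}{(\log t)^\kappa}=1 .
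\]
Moreover, as $t\to\infty$,
\[
E(t)=O\big((\log t)^{\kappa-1}\big),\qquad \|(\eta,m)(t)\|_{L^\infty}=O\big(t^{-1}(\log t)^{-1/2}\big).
\]
\end{theorem}

\begin{remark}[\emph{Optimality}]
For $\kappa=\frac12$, Theorem~\ref{thm4} shows that in three dimensions neither the constant in \eqref{front} nor the energy rate in Theorem~\ref{thm3} can be improved. For $\kappa>\frac12$, it shows that the front of a weak solution may outrun Landau's prediction. As $a\uparrow\sup_{\R\times\cO}\Phi_0$, the constant in Theorem~\ref{thm2}(ii) tends to the one given by the formal theory.
\end{remark}

\begin{remark}[\emph{Comparison with earlier hypotheses}]
The functions $e^z$ and $(z-s)_+^2$ are positive superpositions of step functions. Condition (a), with $\cO=\Sp^{n-1}$, is therefore implied by the sign conditions of \cite{Si26}, and by those of \cite{LS} for small amplitudes. The conclusion in \cite{Si26} is that $D>r_0$ at some time. Theorem~\ref{thm2} gives the growth rate of $D$ at all large times, and it allows unbounded solutions, vacuum and $n=2$.
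\end{remark}

\begin{remark}[\emph{The front determines the profile}]
The average in \eqref{profile}, applied to $N$ alone, tends to $y_*^2/(\gamma+1)$. So if the front travels no faster than Landau predicted, the compressive half of the $N$-wave forms behind it, in a time-averaged $L^1$ sense. Since $C_\gamma$ does not depend on $g$, narrow weights cover fronts whose lead varies with the direction.
\end{remark}

\begin{remark}[\emph{Other notions of solution}]
The proofs of Theorems~\ref{thm1} and~\ref{thm2} are unchanged if a positive semidefinite stress is added to the momentum flux and its trace is added to $e$. This includes the non-isentropic system whenever $p\ge\rho^\gamma/\gamma$, as the minimum principle for the entropy ensures for isentropic data.
\end{remark}

\begin{remark}[\emph{What is not proved}]
We do not claim that the solutions of Theorem~\ref{thm4} satisfy the local entropy inequality. Whether that inequality implies the upper bounds in \eqref{landau} is not decided here. We also prove nothing about the rear shock, and we prove optimality only for $n=3$.
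\end{remark}

\begin{notations}
We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$. Unless stated otherwise, $C$ may depend on $n,\gamma,g,k$ and on fixed parameters, but not on time. It is independent of the solution whenever the energy is displayed in the estimate. We set $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\chi\in C_c^\infty(\{|x|<3\})$ equals one for $|x|\le2$.
\end{notations}

\section{Reformulation}

System \eqref{euler} is the acoustic system with a source:
\[
\eta_t+\nabla\cdot m=0,\qquad m_t+\nabla\eta+\nabla\cdot T=0,\qquad T=\frac{m\otimes m}{\rho}+R(\eta)\,\Id .
\]
The tensor $T$ is positive semidefinite and $|T|\lesssim e$. For a smooth scalar $\varphi$ and a smooth vector field $\xi$, both compactly supported in $x$, we have
\begin{multline}\label{weak}
\Big[\int(\eta\varphi+m\cdot\xi)\,dx\Big]_{t_1}^{t_2}\\
=\int_{t_1}^{t_2}\!\!\int\Big(\eta\,(\varphi_t+\nabla\cdot\xi)+m\cdot(\xi_t+\nabla\varphi)+T:\nabla\xi\Big)dx\,dt .
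\end{multline}

\section{Inequalities of Orlicz type}

The function $R$ is strictly convex on $[-1,\infty)$. It is quadratic near zero and grows like $\eta^\gamma$. As in \cite{LS}, we use it together with its complementary function
\[
R^*(q)=\sup_{\eta\ge-1}\big(q\eta-R(\eta)\big)=\frac{(1+q)^{\gamma'}-1}{\gamma'}-q,
\qquad q>-1,\quad \gamma'=\frac{\gamma}{\gamma-1}.
\]
See \cite{KR} for the general theory. We start with a form of H\"older's inequality.

\begin{lemma}\label{lem:holder}
For $f\in L^2\cap L^\infty$,
\[
\int(|\eta|+|m|)|f|\,dx\lesssim\sqrt{E}\,\|f\|_{L^2}+E\,\|f\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Where $\rho\le2$ we have $\eta^2+|m|^2\lesssim e$. Where $\rho>2$ we have $\rho\lesssim R(\eta)$ and $2|m|\le\rho+|m|^2/\rho$, so that $|\eta|+|m|\lesssim e$.
\end{proof}

\begin{lemma}\label{lem:ext}
Suppose that, on $[t_1,t_2]\times\R^n$, the smooth functions $\varphi,\xi$ are $O(\langle x\rangle^{-\nu})$ and their first derivatives are $O(\langle x\rangle^{-\nu-1})$. If
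\[
\lim_{L\to\infty}\int\chi(x/L)(\eta\varphi+m\cdot\xi)\,dx
\]
exists at time $t_1$, then it exists at time $t_2$, and \eqref{weak} holds for these limits.
\end{lemma}

\begin{proof}
Apply \eqref{weak} to $\chi(x/L)(\varphi,\xi)$. The terms containing a derivative of the cut-off pair $\eta$, $m$ and $T$ with functions of size $L^{-\nu-1}$ supported in $|x|\le3L$. These functions have $L^2$ norm $O(L^{-1/2})$, so the terms tend to zero by Lemma~\ref{lem:holder}. The remaining terms converge because $\langle x\rangle^{-\nu-1}\in L^2\cap L^\infty$.
\end{proof}

The sharp constant comes from the following form of Young's inequality. Set
\[
\mu=\frac{\gamma-3}{\gamma+1},\qquad N_\vs=\frac{2\vs}{\gamma+1}.
\]

\begin{lemma}\label{lem:young}
For small $|\vs|$, all $\rho=1+\eta\ge0$ and all $v\in\R$,
\begin{equation}\label{young}
\rho v^2+R(\eta)-(1-\mu)\vs\,\rho v-(1+\mu+\mu\vs)\vs\,\eta=\cQ_\vs(\rho,v)-\Lambda(\vs),
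\end{equation}
where $\cQ_\vs\ge0$ and $\Lambda(\vs)=\frac{2\vs^2}{\gamma+1}+O(|\vs|^3)$. Moreover,
\begin{equation}\label{coerc}
|\eta-N_\vs|+|\rho v-N_\vs|\lesssim\sqrt{\cQ_\vs}+\cQ_\vs+\vs^2 .
\end{equation}
All constants depend only on $\gamma$.
\end{lemma}

\begin{proof}
Note that $(1-\mu)\vs=2N_\vs$ and $(1+\mu)\vs=(\gamma-1)N_\vs$. Put
\[
q=(\gamma-1)N_\vs+\mu\vs^2+N_\vs^2,\qquad J(\eta)=R(\eta)-q\eta+R^*(q)\ge0 .
\]
Completing the square in $v$ gives \eqref{young} with
\[
\cQ_\vs=\rho(v-N_\vs)^2+J(\eta),\qquad \Lambda=N_\vs^2+R^*(q).
\]
Since $R^*(q)=\frac{q^2}{2(\gamma-1)}+O(|q|^3)$, we obtain $\Lambda=\frac{\gamma+1}2N_\vs^2+O(|\vs|^3)$, as claimed.

The convex function $J$ vanishes at $\eta_q=(1+q)^{1/(\gamma-1)}-1=N_\vs+O(\vs^2)$, and $J''\gtrsim1$ on $[-\frac12,\frac12]$. Hence $|\eta-\eta_q|\lesssim\sqrt J+J$, and in particular $\rho\lesssim1+J$. Finally,
\[
|\rho v-N_\vs|\le\sqrt{\rho\,\cQ_\vs}+|\eta N_\vs|,
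\]
which yields \eqref{coerc}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\subsection{The test function}

Define
\[
\psi(\sigma,x)=\int_{\Sp^{n-1}}g(\omega)X(x\cdot\omega-\sigma)\,d\omega .
\]
This is a smooth solution of $\psi_{\sigma\sigma}=\Delta\psi$, and
\[
\Phi(t,s)=\frac12\int(m\cdot\nabla\psi-\eta\,\psi_\sigma)\,dx,\qquad\text{with }\sigma=t+s .
\]
Since $X$ vanishes on $(-\infty,-1]$,
\begin{equation}\label{vanish}
\Phi(t,s)=0\qquad\text{if } s\ge D(t,\supp g)+1 .
\end{equation}
Let $K(z)=\int_{-\infty}^zk$, and put
\[
w=g(\theta)r^{-\nu},\qquad f=r^{-\nu-1}\mathbf 1_{\{r>\sigma-1\}} .
\]
The exponent in $X$ was chosen so that the Hessian of $\psi$ concentrates on the sphere $r=\sigma$. This is the content of the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:psi}
For $\sigma$ in a bounded set, the first derivatives of $\psi$ are $O(\langle x\rangle^{-\nu})$ and the second derivatives are $O(\langle x\rangle^{-\nu-1})$. For $\sigma\ge2$, with $k$ and $K$ evaluated at $r-\sigma$,
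\begin{gather*}
(-\psi_\sigma,\nabla\psi)=wK\,(1,\theta)+O\big((r-\sigma+1)f\big),\\
\psi_{\sigma\sigma}=wk+O(f),\quad \nabla\psi_\sigma=-wk\,\theta+O(f),\quad \nabla^2\psi=wk\,\theta\otimes\theta+O(f).
\end{gather*}
\end{lemma}

\subsection{Sonic test functions}

Take $(\varphi,\xi)=(-\psi_\sigma,\nabla\psi)(t+s,x)$. The linear terms in \eqref{weak} cancel. The datum has compact support, so Lemma~\ref{lem:ext} shows that $\Phi$ is well defined and that
\begin{equation}\label{sonic}
\Phi(t,s)=\Phi(0,s)+\frac12\int_0^t\!\!\int T(t',x):\nabla^2\psi(t'+s,x)\,dx\,dt' .
\end{equation}
In particular $\Phi$ is continuous. By Lemma~\ref{lem:psi} and the positivity of $T$,
\begin{equation}\label{mono}
\partial_t\Phi(t,s)\ge-CE(t)(t+s)^{-\nu-1}\qquad\text{for } t+s\ge2 .
\end{equation}
Thus $I_s=\lim_{t\to\infty}\Phi(t,s)$ exists in $(-\infty,\infty]$, and
\begin{equation}\label{upper}
\Phi(t,s)\le I_s+C(t+s)^{-\nu}\sup_{t'\ge t}E(t')\qquad\text{for } t+s\ge2 .
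\end{equation}
Let $S\ge r_0+2$. Then $\Phi(0,s)=0$ for $s\ge S$, and $\int_S^\infty|\nabla^2\psi(t'+s,x)|\,ds\lesssim(t'+S)^{-\nu}$. Therefore
\begin{equation}\label{L1}
\int_S^\infty|\Phi(t,s)|\,ds\lesssim\int_0^tE(t')(t'+S)^{-\nu}\,dt' .
\end{equation}

\subsection{Supersonic test functions}

We now let the sphere follow a characteristic of the Burgers equation. Write $\tau_i=\tau(t_i)$.

\begin{proposition}\label{prop}
There are $t_*$ and $C$, depending on $n,\gamma,g,k,E_*$, with the following property. If $t_2\ge t_1\ge t_*$, $|s|\le\sqrt{t_1}$ and $|c|\le1$, then
\begin{multline}\label{key}
\Phi(t_2,s+c\tau_2)\ge\Phi(t_1,s+c\tau_1)-\frac{c^2(\tau_2-\tau_1)}{\gamma+1}-C\big(t_1^{-\nu}+|c|\,\tau_2^{1/4}\big)\\
+\frac12\int_{t_1}^{t_2}\!\!\int w\,k(r-t-s-c\tau)\,\cQ_{ct^{-\nu}}(\rho,u\cdot\theta)\,dx\,dt .
\end{multline}
\end{proposition}

\begin{proof}
Put $\sigma(t)=t+s+c\tau(t)$ and $\vs=ct^{-\nu}$. Then $\sigma'=1+\vs$, $|\vs'|\le|\vs|/t$ and $\sigma=t+O(\sqrt t)$. Choose $t_*$ so large that $\tau\ge1$, $2\le t/2\le\sigma\le2t$ and Lemma~\ref{lem:young} applies for $t\ge t_*$.

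Let $h=-\chi(x/\sigma)\psi_\sigma$. By Lemma~\ref{lem:psi},
\[
h=O(tf),\qquad h_\sigma=-wk+O(f),\qquad \nabla h=wk\,\theta+O(f).
\]
We use the test pair
\[
\varphi=-\psi_\sigma+\mu\vs h,\qquad \xi=\nabla\psi,\qquad\text{evaluated at }\sigma=\sigma(t).
\]
The correction $\mu\vs h$ distributes the linear error between density and momentum in the proportion required by Lemma~\ref{lem:young}. Indeed, since $\Delta\psi=\psi_{\sigma\sigma}$,
\begin{align*}
\varphi_t+\nabla\cdot\xi&=-\vs\psi_{\sigma\sigma}+\mu\vs(1+\vs)h_\sigma+\mu\vs'h
=-(1+\mu+\mu\vs)\vs\,wk+O(|\vs|f),\\
\xi_t+\nabla\varphi&=\vs\nabla\psi_\sigma+\mu\vs\nabla h=-(1-\mu)\vs\,wk\,\theta+O(|\vs|f),\\
T:\nabla\xi&=\big(\rho(u\cdot\theta)^2+R(\eta)\big)wk+O(ef).
\end{align*}
By \eqref{young}, the integrand on the right of \eqref{weak} equals
\[
wk\,\big(\cQ_\vs(\rho,u\cdot\theta)-\Lambda(\vs)\big)+O\big(|\vs|(|\eta|+|m|)f+ef\big).
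\]

We have $\|f\|_{L^2}\lesssim t^{-1/2}$ and $\|f\|_{L^\infty}\lesssim t^{-\nu-1}$. By Lemma~\ref{lem:holder}, the space integral of the error is $O(|c|t^{-\nu-1/2}+t^{-\nu-1})$. Next,
\[
\int wk\,dx=\int k(r-\sigma)r^\nu\,dr=t^\nu\big(1+O(t^{-1/2})\big).
\]
Since $2\nu\ge\nu+\frac12$, this gives
\[
\Lambda(\vs)\int wk\,dx=\frac{2c^2}{\gamma+1}\,t^{-\nu}+O\big(|c|t^{-\nu-1/2}\big).
\]
On the left of \eqref{weak},
\[
\int(\eta\varphi+m\cdot\xi)\,dx=2\Phi(t,s+c\tau)+\mu\vs\int\eta h\,dx,
\]
and the last term is $O(|c|t^{1/2-\nu})=O(|c|)$. To conclude, apply Lemma~\ref{lem:ext} and note that $1+\int_{t_1}^{t_2}t^{-\nu-1/2}dt\lesssim\tau_2^{1/4}$.
\end{proof}

\subsection{The impulse and the front}

Drop the last term of \eqref{key}. Given $s$ and $s'$, take $c=(s'-s)/\tau_2$ and let $t_2\to\infty$. We obtain $I_{s'}\ge\Phi(t_1,s)-Ct_1^{-\nu}$ for large $t_1$, and hence $I_{s'}\ge I_s$. So $I_s=I(g)$ does not depend on $s$. Applying \eqref{upper} at $t=0$ and letting $s\to\infty$ shows that $I(g)\ge0$.

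If $\widetilde\Phi$ is built from another mollifier $\tilde k$, then $\tilde k*\Phi=k*\widetilde\Phi$, with convolution in $s$. By \eqref{mono} and monotone convergence, the two sides tend to the respective limits. This proves (i).

Next take $s=0$ and $c=y/\sqrt{\tau_2}$. Since $|c|\tau_2^{1/4}\to0$,
\[
\liminf_{t_2\to\infty}\Phi(t_2,y\sqrt{\tau_2})\ge\Phi(t_1,0)-\frac{y^2}{\gamma+1}-Ct_1^{-\nu}.
\]
Letting $t_1\to\infty$ proves \eqref{barrier}. If $0<y<\sqrt{(\gamma+1)I(g)}$, then $\Phi(t,y\sqrt\tau)>0$ for all large $t$. By \eqref{vanish}, $D(t,\supp g)>y\sqrt\tau-1$ at these times. This proves \eqref{front}.

\subsection{The profile}

By (ii), $\delta\ge0$. Fix $\delta'>\delta$. Choose $y\in(y_*,2y_*)$ close to $y_*$ and $t_1$ large, so that
\[
\frac{y^2}{\gamma+1}-\Phi(t_1,0)+Ct_1^{-\nu}<\delta' .
\]
For small $c>0$ define $t_c$ by $\tau(t_c)=y^2/c^2$. Then $c\tau(t_c)=y\sqrt{\tau(t_c)}$, so $\Phi(t_c,c\tau(t_c))=0$ by \eqref{vanish}. Hence \eqref{key} gives, for all small $c>0$,
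\begin{equation}\label{ray}
\int_{t_1}^{t_c}\!\!\int w\,k(r-t-c\tau)\,\cQ_{ct^{-\nu}}\,dx\,dt\le2\delta' .
\end{equation}

For $(t,x)\in\Omega_\lambda$ with $\lambda$ large, the measure $\tau k(r-t-c\tau)\,dc$ is a probability measure. On its support,
\[
0<c<\frac{y}{\sqrt\tau}<\frac y{\sqrt\lambda},\qquad t<t_c,\qquad |N_{ct^{-\nu}}-N|\le\frac{1}{t^{\nu}\tau}.
\]
Let $\overline\cQ(t,x)$ be the average of $\cQ_{ct^{-\nu}}$ with respect to this measure. Integrating \eqref{ray} over $0<c<y/\sqrt\lambda$, we find
\[
\iint_{\Omega_\lambda}w\,\overline\cQ\,dx\,dt\le4y\,\delta'\sqrt\lambda .
\]
Averaging \eqref{coerc} and using Jensen's inequality, we get
\[
|\eta-N|+|m\cdot\theta-N|\le C_\gamma\big(\overline\cQ^{\,1/2}+\overline\cQ\big)+O(t^{-\nu}\lambda^{-1}).
\]
Also $\iint_{\Omega_\lambda}w\,t^{-2\nu}dx\,dt\le2y\lambda^{3/2}$ for large $\lambda$. Multiply the pointwise bound by $\lambda^{-1}wt^{-\nu}$ and integrate over $\Omega_\lambda$. By the Cauchy--Schwarz inequality, the first term contributes at most $3C_\gamma y\sqrt{\delta'}$. The other two contribute $O(\lambda^{-1/2})$. Letting $\lambda\to\infty$ and then $\delta'\downarrow\delta$ proves (iii). \qed

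\section{Proof of Theorems~\ref{thm2} and~\ref{thm3}}

\subsection{Large data}

\begin{lemma}\label{lem:dich}
Under (a) or (b) there is a weight $g$, supported in $\cO$, for which one of the following holds:
\begin{enumerate}
\item[(1)] $I(g)>0$;
\item[(2)] $\liminf_{t\to\infty}D(t,\cO)/t>0$ and $\limsup_{t\to\infty}E(t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
\[
Y(t)=\int_{s_0}^\infty\Phi(t,s)(s-s_0)^{\nu-1}\,ds .
\]
The convolution $z_+^{1-\nu}*z_+^{\nu-1}$ is a positive multiple of $z_+$. We integrate \eqref{sonic} in $s$, which is legitimate by Lemma~\ref{lem:psi}. For some $c_n'>0$ this gives
\begin{multline}\label{Y}
c_n'Y(t)=\int g(\omega)\,(k*H)(s_0,\omega)\,d\omega\\
+\int_0^t\!\!\iint g(\omega)\,(\omega\cdot T\omega)\,k(x\cdot\omega-t'-s_0)\,d\omega\,dx\,dt' .
\end{multline}
In particular $Y$ is nondecreasing.

Under (a), the continuity of $H$ gives $Y(0)>0$ if $g$ and $k$ are concentrated near $\omega_0$ and $0$.

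Under (b), take $g$ constant. For $s_0\le-r_0-1$, the first term on the right of \eqref{Y} is $\int\eta(0,x)\,dx\ge0$. Suppose that $Y$ is never positive, for any such $s_0$. Then $\omega\cdot T\omega=0$ for almost every $(t,x,\omega)$ with $x\cdot\omega<t-r_0-2$. For $t>r_0+2$ this set of directions contains a hemisphere, so $T=0$. By weak continuity $(\eta,m)(t)=0$ for all $t\ge r_0+2$, contrary to (b).

In both cases we have found $g,k,s_0$ and $Y_0>0$ such that $Y(t)\ge Y_0$ for large $t$. Assume that $I(g)=0$. Then \eqref{upper} and \eqref{vanish} give
\[
Y_0\lesssim t^{-\nu}E_*\,\big(D(t,\cO)+1-s_0\big)_+^{\nu},
\]
which is the first assertion of (2). Now split the integral defining $Y$ at $s=t$. Use \eqref{upper} for $s<t$, and use \eqref{L1} with $S=t$ for $s>t$. As $\nu\le1$, the result is
\[
Y_0\lesssim\sup_{t'\ge t}E(t')+\frac1t\int_0^tE(t')\,dt' .
\]
Hence $E$ does not tend to zero.
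\end{proof}

Theorem~\ref{thm2}(i) follows from Lemma~\ref{lem:dich} and \eqref{front}.

\subsection{Small data}

Choose $(s,\omega)\in\R\times\cO$ with $\Phi_0(s,\omega)>a$. By \eqref{Phi},
\[
\Phi(0,s)=\e\int g(\omega')(k*\Phi_0)(s,\omega')\,d\omega' .
\]
So we can fix $g$, supported in $\cO$, and $k$, both independent of $\e$, such that $\Phi(0,s)=\e a'$ with $a'>a$. While $t+s\le2$, the Hessian in \eqref{sonic} is bounded. Afterwards \eqref{mono} applies. Since $E_*=E(0)\lesssim\e^2$, we obtain
\[
I(g)\ge\e a'-C\e^2\ge\e a
\]
for small $\e$, with $C$ independent of the solution. Now \eqref{front} proves Theorem~\ref{thm2}(ii). \qed

\subsection{Decay}

In case (2) of Lemma~\ref{lem:dich}, the energy statement of Theorem~\ref{thm3} is clear. In case (1), combine \eqref{L1} for $S=r_0+2$ with \eqref{barrier} and Fatou's lemma:
\[
\liminf_{t\to\infty}\frac1{\sqrt{\tau(t)}}\int_1^tE(t')\,\tau'(t')\,dt'\gtrsim\int_0^\infty\Big(I(g)-\frac{y^2}{\gamma+1}\Big)_+dy>0 .
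\]
This excludes $E=o(\tau^{-1/2})$.

For a bounded entropy solution we use the usual domain of dependence argument, as in \cite{Da,Si26}. Let $M(t)=\|(\eta,u)(t)\|_{L^\infty}$. Near the rest state, $e$ equals $\frac12(\eta^2+|u|^2)$ up to cubic terms. Away from it, $e$ is bounded below. Hence
\[
|(e+\eta+R(\eta))u|\le(1+CM(t))\,e,
\]
where $C$ depends on $\sup M$. Test the entropy inequality with $\zeta\big(r-r_0-t-C\int_0^tM\big)$, where $\zeta$ is bounded, nondecreasing, and zero exactly on $(-\infty,0]$. This is allowed because $e$ and its flux are integrable. It follows that $D(t,\Sp^{n-1})\le r_0+C\int_0^tM$.

If $M=o(t^{-\nu}\tau^{-1/2})$, the right side is $o(\sqrt\tau)$, which contradicts Theorem~\ref{thm2}(i). \qed

\section{Proof of Theorem~\ref{thm4}}

We write down an explicit subsolution and turn it into a solution by convex integration. This scheme is due to De Lellis and Sz\'ekelyhidi \cite{DS}, and was extended to variable density by Chiodaroli \cite{Ch}.

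\subsection{A subsolution}

Let $\Gamma=\frac{\gamma+1}2$, and let $c_0>0$ be small. Choose $\phi\in C^2(\R)$, smooth on $(-1,\infty)$, such that:
\begin{itemize}
\item $\phi=0$ for $y\le-1$, $\phi=c_0(1+y)^3$ just to the right of $-1$, and $\phi=c_0y^{-2}$ for $y\ge2$;
\item $y\phi'(y)<0$ for $y>-1$, $y\ne0$, and $\Gamma|\phi'(y)|\le(1-\frac\delta2)|y|$ for all $y$;
\item $1-\delta\le(\gamma+1)\phi(0)\le1$.
\end{itemize}
This is possible because $\int_0^1y\,dy/\Gamma=1/(\gamma+1)$. Let $P(y)=\int_{-\infty}^y\phi$, so that $P=P_\infty-c_0/y$ for $y\ge2$. Take $Q\in C_c^\infty(-\frac12,\frac12)$ with $Q(y)=-y$ for $|y|\le\frac14$. Take also a smooth $\chi_0$ that vanishes for $y\le2$ and equals one for $y\ge3$.

For large $t$ put
\[
\alpha=t+r,\quad \beta=t-r,\quad L(z)=(\log z)^\kappa,\quad \ell=L(\alpha),\quad y=\beta/\ell,
\]
and define
\[
A(\alpha,\beta)=\ell P(y)+Q(y)-\chi_0(y)\Big(P_\infty L(\beta)-c_0\frac{L(\beta)^2}{\alpha}\Big).
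\]
For $y\ge3$ this reduces to
\begin{equation}\label{inner}
A=P_\infty\big(L(\alpha)-L(\beta)\big)-c_0\Big(\frac{L(\alpha)^2}{\beta}-\frac{L(\beta)^2}{\alpha}\Big),
\end{equation}
which is odd in $r$. So $v=A/r$ is of class $C^3$, is smooth for $y>-1$, and vanishes for $y\le-1$. Set
\[
\eta=\Delta v,\qquad m=-\nabla v_t,\qquad \Theta=v_{tt}-\Delta v .
\]
Then $\eta_t+\nabla\cdot m=0$ and $m_t+\nabla\eta+\nabla\Theta=0$. The field $m$ is radial, and
\begin{equation}\label{fields}
\begin{gathered}
r\eta=A_{\beta\beta}-2A_{\alpha\beta}+A_{\alpha\alpha},\qquad r\Theta=4A_{\alpha\beta},\\
r\,m\cdot\theta=A_{\beta\beta}-A_{\alpha\alpha}+(A_\alpha+A_\beta)/r .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:sub}
If $c_0$ is small and $t_0$ is large, then on $\Omega=\{t>t_0,\ y>-1\}$
\[
\rho=1+\eta\ge\frac12,\qquad \frac{|m|^2}{\rho}+R(\eta)<\Theta\lesssim\frac1{t^2\log t}.
\]
Moreover $\int\Theta\,dx\lesssim(\log t)^{\kappa-1}$.
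\end{lemma}

\begin{proof}
All the terms $o(\cdot)$ below refer to $t\to\infty$ and are uniform in $x$.

\emph{The region $-1<y\le3$.} Here $\alpha=2r(1+o(1))$. Let
\[
\cG=-y\phi'(y)+\ell^{-1}\mathbf 1_{\{|y|\le1/4\}} .
\]
Then $\cG>0$ and $\Gamma\phi'^2\le(1-\frac\delta2)\cG$. For $B=\ell P(y)+Q(y)$ we compute
\[
B_{\beta\beta}=\frac{\phi'}{\ell}+\frac{Q''}{\ell^2},\qquad
B_{\alpha\beta}=\frac{\kappa}{\alpha\log\alpha}\Big(-y\phi'-\frac{(yQ')'}{\ell}\Big).
\]
The term containing $\chi_0$ is supported in $y\ge2$, where $\cG\gtrsim1$. It contributes $O(\ell^{-2}\log\ell)$ to $A_{\beta\beta}$ and $O\big(\log\ell/(\ell\alpha\log\alpha)\big)$ to $A_{\alpha\beta}$. We also have $\cG\gtrsim1$ for $\frac14\le|y|\le\frac12$.

In the formulas \eqref{fields} for $r\eta$ and $r\,m\cdot\theta$, the terms other than $A_{\beta\beta}$ are $O(1/t)$. Near $y=-1$ they are $O(\phi'/t)$, because $P+\phi\lesssim\phi'$ there. Away from $y=-1$ we have $\cG\gtrsim1/\ell$. Consequently,
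\begin{equation}\label{zone}
r\eta,\ \ r\,m\cdot\theta=\frac{\phi'(y)+o(\sqrt\cG)}{\ell},\qquad
\Theta=\frac{(2\kappa+o(1))\,\cG}{r^2\log\alpha}.
\end{equation}
It follows that
\[
\frac{|m|^2}{\rho}+R(\eta)=\frac{\Gamma\phi'^2+o(\cG)}{r^2\ell^2}\le\Big(1-\frac\delta2+o(1)\Big)\frac{\cG}{r^2\ell^2}<\Theta ,
\]
since $2\kappa\ge1$ and $\ell^2\ge\log\alpha$.

\emph{The region $y\ge3$.} From \eqref{inner},
\[
\Theta=\frac{4c_0}{\alpha^2\beta^2}\,\frac{F(\alpha)-F(\beta)}{r},\qquad F(z)=2\kappa z(\log z)^{2\kappa-1}.
\]
On $[\beta,\alpha]$ we have $1\le F'\lesssim(\log t)^{2\kappa-1}$. Therefore
\begin{equation}\label{theta}
\frac{8c_0}{\alpha^2\beta^2}\le\Theta\lesssim\frac{(\log t)^{2\kappa-1}}{\alpha^2\beta^2}.
\end{equation}
If $r\ge t/2$, then $A_{\beta\beta}=-2c_0\ell^2\beta^{-3}+O(\beta^{-2})$. The other terms in $r\eta$ and $r\,m\cdot\theta$ are $O(\ell/(\alpha\beta))$. As $\beta\ge3\ell$ and $\alpha\le3r$, this gives
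\[
|\eta|+|m|\le\frac{2c_0+o(1)}{\alpha\beta}.
\]
If $r\le t/2$, the derivatives of $A$ of order $j\ge1$ are $O(t^{-j})$. Since $A$ is odd in $r$, we get $|\eta|+|m|\lesssim t^{-3}=o(1/(\alpha\beta))$. In both cases $|m|^2/\rho+R(\eta)<8c_0(\alpha\beta)^{-2}$, provided $c_0$ is small in terms of $\gamma$.

The upper bounds on $\Theta$ and on $\int\Theta\,dx$ follow from \eqref{zone} and \eqref{theta}.
\end{proof}

\subsection{Convex integration}

We use the following result of Chen, Vasseur and Yu \cite[Section 3]{CVY}.

\begin{lemma}\label{lem:ci}
Let $\mathcal P\subset\R^{1+3}$ be an open cube. Let $\rho>0$, $m$ and a positive definite symmetric matrix $\mathfrak R$ be continuous on $\overline{\mathcal P}$. Suppose that they solve \eqref{euler} with $\mathfrak R$ added to the momentum flux. Then there are a bounded field $\tilde m$ and a bounded symmetric traceless matrix $\tilde U$, both vanishing outside $\mathcal P$, such that
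\[
\nabla\cdot\tilde m=0,\qquad \tilde m_t+\nabla\cdot\tilde U=0\qquad\text{in }\mathcal D'(\R^{1+3}),
\]
and
\[
\frac{(m+\tilde m)\otimes(m+\tilde m)}{\rho}=\frac{m\otimes m}{\rho}+\mathfrak R+\tilde U\qquad\text{a.e. in }\mathcal P .
\]
\end{lemma}

By Lemma~\ref{lem:sub}, the matrix $\mathfrak R=(\Theta-R(\eta))\Id-m\otimes m/\rho$ is positive definite in $\Omega$. Apply Lemma~\ref{lem:ci} on each cube of a Whitney decomposition of $\Omega$. Denote the sums of the corrections again by $\tilde m$ and $\tilde U$, and set $\hat m=m+\tilde m$. Taking traces gives
\[
|\hat m|^2/\rho=3(\Theta-R(\eta))\qquad\text{a.e.}
\]
So the sums are bounded, and $(\rho,\hat m)$ solves \eqref{euler} for $t>t_0$. We pass to its weakly continuous representative. By Lemma~\ref{lem:sub}, $|\eta|+|\hat m|\lesssim t^{-1}(\log t)^{-1/2}$.

For almost every $t$, the energy equals
\[
\mathcal E(t)=\int\Big(\frac32\big(\Theta-R(\eta)\big)+\frac{R(\eta)}{\gamma-1}\Big)dx\lesssim(\log t)^{\kappa-1}.
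\]
By lower semicontinuity, $E(t)\le\mathcal E(t)$ for every $t$. The function $\mathcal E$ is positive, locally Lipschitz, and tends to zero. Consider the times $t_1$ such that $\mathcal E(t)\le\mathcal E(t_1)$ for all $t\ge t_1$. Their image under $\mathcal E$ contains an interval, so they form a set of positive measure. We choose such a $t_1$ with $E(t_1)=\mathcal E(t_1)$ and take it as the initial time. The energy inequality then holds. The translation in time changes $D$ by a constant and leaves $I(g)$ unchanged.

The solution is at rest for $y\le-1$. Just inside this boundary, $r\eta$ and $r\,m\cdot\theta$ equal $\ell^{-1}\phi'(1+o(1))>0$. Hence $D(t,\cO)/(\log t)^\kappa\to1$.

At each time, $\tilde m$ is divergence free and compactly supported. It therefore contributes neither to $H$ nor to $\Phi$. Condition (a) follows by taking a half-space that meets the support only near its boundary. Finally, Lemma~\ref{lem:psi} and \eqref{zone} give
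\[
\Phi(t,s)=\int K(r-t-s)\,\frac{\phi'(y)}{\ell}\,dr+o(1)\longrightarrow\int_{-1}^0\phi'(y)\,dy=\phi(0).
\]
Thus $I(g)=\phi(0)$ for every weight $g$. \qed

\appendix
\renewcommand*{\thesection}{\Alph{section}}

\section{Proof of Lemma~\ref{lem:psi}}\label{app}

The function $\psi$ is the convolution in $\sigma$ of $k$ with
\[
\psi^0(\sigma,x)=c_n\int_{\Sp^{n-1}}g(\omega)(x\cdot\omega-\sigma)_+^{1-\nu}\,d\omega .
\]
Let $\bar g(\theta,z)$ be the mean of $g$ over $\{\omega\in\Sp^{n-1}:\omega\cdot\theta=z\}$. Extend $g$ smoothly to $\R^n$. The mean of $g(z\theta+\varrho\omega')$ over unit vectors $\omega'\perp\theta$ is smooth and even in $\varrho$, so it is a smooth function of $\varrho^2$. Taking $\varrho^2=1-z^2$, we see that $\bar g$ is smooth on $\Sp^{n-1}\times[-1,1]$, and $\bar g(\theta,1)=g(\theta)$.

Clearly $\psi^0=0$ for $\sigma\ge r$. For $|\sigma|<r$, put $a=\sigma/r$. Then
\[
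\psi^0=c_n|\Sp^{n-2}|\,r^{1-\nu}\int_a^1\bar g(\theta,z)(z-a)^{1-\nu}(1-z^2)^{\nu-1}\,dz .
\]
The substitution $z=a+(1-a)\zeta$ yields
\begin{equation}\label{psi0}
\psi^0=r^{-\nu}(r-\sigma)_+\,b(\theta,\sigma/r),
\end{equation}
where
\[
b(\theta,a)=c_n|\Sp^{n-2}|\int_0^1\bar g(\theta,z)(1+z)^{\nu-1}\zeta^{1-\nu}(1-\zeta)^{\nu-1}\,d\zeta .
\]
The function $b$ is smooth on $\Sp^{n-1}\times[-\frac12,1]$. The $\zeta$-integral of $\zeta^{1-\nu}(1-\zeta)^{\nu-1}$ is $1$ for $n=3$ and $\pi/2$ for $n=2$. With our choice of $c_n$, it follows that $b(\theta,1)=g(\theta)$.

In the region $-r/2<\sigma<r$, the function \eqref{psi0} is homogeneous of degree $1-\nu$ and smooth up to the cone $\sigma=r$. Its second derivatives there are $O(r^{-\nu-1})$, and
\[
(-\psi^0_\sigma,\nabla\psi^0)=w\,(1,\theta)+O\big(r^{-\nu-1}(r-\sigma)\big).
\]
The first derivatives jump across the cone. Accordingly, the distributions $\psi^0_{\sigma\sigma}$, $\nabla\psi^0_\sigma$ and $\nabla^2\psi^0$ contain the Dirac measure at $\sigma=r$, with coefficients $w$, $-w\theta$ and $w\,\theta\otimes\theta$ respectively. Convolution with $k$ gives the formulas for $\sigma\ge2$. For bounded $\sigma$, the same bounds apply when $r$ is large, and $\psi$ is smooth when $r$ is bounded. \qed

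\end{document}
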